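\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\vol}{\mathrm{vol}}

\title{A short proof of the volume formula for ball floating bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Sch\"utt, Werner and Yalikun showed that the relative affine surface area of a ball-convex body is a derivative of the volume of its ball floating bodies. We give a short, self-contained proof. It rests on a pairing of points which bounds from below, with the asymptotically sharp constant, the volume cut off by any ball that misses a given point.
\end{abstract}

\section{Introduction}

Let $n\geq 2$ and $R>0$. An $R$-ball is a closed Euclidean ball of radius $R$ in $\mathbb R^n$. A convex body, that is, a compact convex set with interior points, is $R$-ball convex if it is an intersection of $R$-balls. We write $\mathcal K_R$ for the set of these bodies and refer to \cite{BLNP, LNT} for their basic theory.

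\vskip 2mm
The convex floating body \cite{BL, SW} is what remains of a convex body when all caps of volume at most $\delta$ are removed. Sch\"utt and Werner \cite{SW} proved that the removed volume, divided by $\delta^{2/(n+1)}$, tends to a multiple of Blaschke's affine surface area. Sch\"utt, Werner and Yalikun \cite{SWY} cut with $R$-balls instead of half-spaces, and found that each principal curvature $\kappa_i$ in the limit is then replaced by $\kappa_i-1/R$. Their result has since been extended to weighted volumes \cite{WY}, given a counterpart for illumination bodies \cite{OWY}, and applied to statistical depth \cite{MN}.

The proof in \cite{SWY} follows the plan of \cite{SW}: write the removed volume as an integral over the boundary, find the pointwise limit of the integrand, and find an integrable majorant. The pointwise limit requires approximating ellipsoids, an estimate for the distance from a point to an ellipsoid, the volume of an ellipsoid outside a ball, and an integral over the sphere. The majorant requires a case distinction and a trigonometric analysis. The weighted version in \cite{WY} draws on the same tools.

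\vskip 2mm
In this paper we keep the plan and replace both steps. The difficulty in the pointwise limit is that the best cutting ball is unknown and may be tilted. We never locate it. Instead we pair the points of $\mathbb R^n$ so that a ball missing a given point misses a member of every pair (Proposition \ref{pairing}). This gives the sharp bound for all balls at once, and the only integral to be evaluated is the volume of a cap of a paraboloid. The majorant comes from one convex combination of two balls. Apart from textbook facts on volume and surface area, we use only Alexandrov's theorem on second order differentiability.

Several ideas are borrowed. The pairing is a curved version of the point reflection that defines Macbeath regions \cite{Macbeath}, which B\'ar\'any and Larman \cite{BL} compared with caps of minimal volume. The integrability of the rolling function is from \cite{SW} and builds on McMullen \cite{McMullen}; we include essentially their argument. B\"or\"oczky, Fodor and Hug \cite{BFH} used the double integral in our last step, and a bound of the type of Lemma \ref{majorant}\,(i), for random polytopes.

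\vskip 3mm
\noindent
{\bf Further notation.}
We write $B^n_2(z,\rho)$ for the closed ball with center $z$ and radius $\rho$, and put $B^n_2=B^n_2(0,1)$ and $\omega=\vol_{n-1}(B^{n-1}_2)$. The measure $\mu_K$ is $(n-1)$-dimensional Hausdorff measure on $\partial K$. In Cartesian coordinates, points are written as $(\xi,s)\in\mathbb R^{n-1}\times\mathbb R$. Finally, $b_+=\max\{b,0\}$.

\section{Results}

Let $K$ be a convex body. A point $x\in\partial K$ is {\em normal} if $K$ has a unique outer unit normal $N_K(x)$ at $x$ and if, in suitable Cartesian coordinates with origin $x$ and $N_K(x)=(0,-1)$, the body coincides near $x$ with $\{s\geq f(\xi)\}$, where
\begin{equation}\label{normal}
f(\xi)=\frac12\sum_{i=1}^{n-1}\kappa_i\,\xi_i^2+o(\|\xi\|^2).
\end{equation}
The numbers $\kappa_i=\kappa_i(K,x)$ are the generalized principal curvatures. Alexandrov's theorem says that $\mu_K$-almost every boundary point is normal; see \cite{Alexandrov} and \cite[Sections 2.5, 2.6]{Schneider}.

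\begin{definition}[\cite{SWY}]
For $K\in\mathcal K_R$ and $\delta\geq0$, the $R$-ball floating body $K^R_\delta$ is the intersection of all $R$-balls $B$ with $\vol_n(K\setminus B)\leq\delta$.
\end{definition}

Every $R$-ball containing $K$ takes part in this intersection, so $K^R_\delta\subset K$. We prove the following form of \cite[Theorem 1]{SWY}.

\begin{theorem}\label{main}
For every $K\in\mathcal K_R$,
$$
\lim_{\delta\to0}\frac{\vol_n(K)-\vol_n(K^R_\delta)}{\delta^{\frac2{n+1}}}
=c_n\int_{\partial K}\prod_{i=1}^{n-1}\Big(\kappa_i(K,x)-\frac1R\Big)^{\frac1{n+1}}d\mu_K(x),
$$
where $c_n=\frac12\big(\frac{n+1}{\omega}\big)^{\frac2{n+1}}$.
\end{theorem}

The integral is the relative affine surface area of $K$. In \cite{SWY} it is assumed that $\kappa_i>1/R$ everywhere. The statement without this assumption appears in \cite[Theorem 10]{WY}, and our proof needs no extra step for it.

\vskip 2mm
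We work with the function
$$
v(y)=\inf\{\vol_n(K\setminus B):\ B\text{ is an $R$-ball and } y\notin B\}.
$$
It is the analog of the minimal cap volume of \cite{BL} and, after division by $\vol_n(K)$, an instance of the depth studied in \cite{MN}. By definition,
\begin{equation}\label{level}
v(y)<\delta\quad\Longrightarrow\quad y\notin K^R_\delta\quad\Longrightarrow\quad v(y)\leq\delta .
\end{equation}
The key to the proof is the next inequality. It holds in any Cartesian coordinates.

\begin{proposition}\label{pairing}
Let $K$ be a convex body and $y\in\mathbb R^n$. Put
$$
\Phi(\xi,s)=y+\Big(\xi,\ s+\frac{\|\xi\|^2}{2R}\Big),\qquad
M(y)=\{w\in\mathbb R^n:\ \Phi(w)\in K\text{ and }\Phi(-w)\in K\}.
$$
Then $v(y)\geq\frac12\vol_n(M(y))$.
\end{proposition}

\section{Proofs}

\subsection{Proof of Proposition \ref{pairing}}

Let $B=B^n_2(z,R)$ miss $y$. For $w=(\xi,s)$ we have $\Phi(\pm w)=m\pm w$ with $m=y+(0,\|\xi\|^2/(2R))$. If both points were in $B$, the parallelogram law would give $\|m-z\|^2\leq R^2-\|w\|^2\leq R^2-\|\xi\|^2$, and then
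$$
\|y-z\|\leq\sqrt{R^2-\|\xi\|^2}+\frac{\|\xi\|^2}{2R}\leq R,
$$
a contradiction. Hence $M(y)=A\cup(-A)$, where $A=\{w\in M(y):\Phi(w)\notin B\}$. As $\Phi$ is a volume preserving bijection and $\Phi(A)\subset K\setminus B$, we get $\vol_n(M(y))\leq2\,\vol_n(K\setminus B)$. \qed

\subsection{Proof of Theorem \ref{main}}

We need two lemmas. The first gives the pointwise limit.

\begin{lemma}\label{limit}
Let $x$ be a normal point of $K\in\mathcal K_R$ and let $u\in\mathbb R^n$ satisfy $\langle u,N_K(x)\rangle=1$. Then $\kappa_i\geq 1/R$ for all $i$, and
$$
\lim_{t\to0^+}\frac{v(x-tu)}{t^{\frac{n+1}2}}=a(x)^{-\frac{n+1}2},
\qquad\text{where}\quad
a(x)=c_n\prod_{i=1}^{n-1}\Big(\kappa_i-\frac1R\Big)^{\frac1{n+1}} .
$$
If $a(x)=0$, the limit is $\infty$.
\end{lemma}

\begin{proof}
We use the coordinates of \eqref{normal}. Then $x=0$ and $x-tu=y_t:=(t\eta,t)$ for a fixed $\eta\in\mathbb R^{n-1}$.

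The centers of the $R$-balls containing $K$ form a compact set. One of them is at distance $R$ from $x$, as otherwise $x$ would be an interior point of $K$. Since the normal at $x$ is unique, this center is $(0,R)$. Thus $K\subset B_0:=B^n_2((0,R),R)$. The lower half of $\partial B_0$ is the graph of $g(\xi)=R-\sqrt{R^2-\|\xi\|^2}$, so near $0$
\begin{equation}\label{gap}
0\leq f(\xi)-g(\xi)=q(\xi)+o(\|\xi\|^2),\qquad
q(\xi)=\frac12\sum_{i=1}^{n-1}\Big(\kappa_i-\frac1R\Big)\xi_i^2 .
\end{equation}
In particular $\kappa_i\geq1/R$. The set $\{q\leq s\}$ is an ellipsoid with semi-axes $\sqrt{2s/(\kappa_i-1/R)}$. Integrating its volume over $0<s<1$ gives
$$
V:=\int_{\mathbb R^{n-1}}(1-q(\xi))_+\,d\xi
=\frac{2^{\frac{n+1}2}\,\omega}{n+1}\prod_{i=1}^{n-1}\Big(\kappa_i-\frac1R\Big)^{-\frac12}
=a(x)^{-\frac{n+1}2},
$$
where all terms are infinite if some $\kappa_i=1/R$.

\vskip 1mm
\noindent
{\em Estimate from below.}
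Apply Proposition \ref{pairing} with $y=y_t$. Fix $(\xi,s)$ with $|s|<1-q(\xi)$ and put $w=(\sqrt t\,\xi,\,ts)$. The two points
$$
\Phi(\pm w)=\Big(t\eta\pm\sqrt t\,\xi,\ \ t\Big(1\pm s+\frac{\|\xi\|^2}{2R}\Big)\Big)
$$
tend to $0$, and by \eqref{normal} their heights above the graph of $f$ are $t\,(1\pm s-q(\xi))+o(t)$. So $w\in M(y_t)$ for all small $t$. The map $(\xi,s)\mapsto w$ has determinant $t^{\frac{n+1}2}$, and the set $\{|s|<1-q(\xi)\}$ has volume $2V$. By Fatou's lemma,
$$
\liminf_{t\to0^+}\frac{v(y_t)}{t^{\frac{n+1}2}}\geq
\liminf_{t\to0^+}\frac{\vol_n(M(y_t))}{2\,t^{\frac{n+1}2}}\geq V .
$$

\noindent
{\em Estimate from above.}
We may assume that $V<\infty$, so that $q$ is positive definite. By \eqref{gap}, $0$ is then an isolated point of $K\cap\partial B_0$. Any $R$-ball other than $B_0$ meets $\partial B_0$ in a cap smaller than a hemisphere. So $K\cap\partial B_0$ is an intersection of such caps, and with any two points it contains the shorter great circle arc between them. Therefore $K\cap\partial B_0=\{0\}$.

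Thus the continuous function $s-g(\xi)$ is positive on $K\setminus\{0\}$. By compactness, the sets
$$
C_\tau=\{(\xi,s)\in K:\ s<g(\xi)+\tau\}
$$
shrink to the point $0$ as $\tau\to0^+$. Fix $0<\theta<1$. For small $\tau$, \eqref{gap} shows that $\theta q(\xi)\leq s-g(\xi)<\tau$ on $C_\tau$, whence
$$
\vol_n(C_\tau)\leq\int_{\mathbb R^{n-1}}(\tau-\theta q(\xi))_+\,d\xi
=\theta^{-\frac{n-1}2}\,\tau^{\frac{n+1}2}\,V .
$$
Take $\tau=t/\theta$. The $R$-ball $B_0+(0,\tau)$ misses $y_t$ because $\tau>t$, and it contains $K\setminus C_\tau$ because $K\subset B_0$. Hence $v(y_t)\leq\theta^{-n}\,t^{\frac{n+1}2}\,V$ for small $t$. Now let $\theta\to1$.
\end{proof}

\vskip 2mm
The second lemma gives the majorant. Suppose that $B^n_2\subset K$. For $x\in\partial K$, let $r(x)$ be the largest $\rho\in[0,1]$ such that $x$ lies in a ball of radius $\rho$ contained in $K$. This is the rolling function of \cite{McMullen, SW}, truncated at $1$. The sets $\{r\geq\rho\}$ are closed.

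\begin{lemma}\label{majorant}
Let $K$ be a convex body with $B^n_2\subset K$.

\noindent
(i) For $x\in\partial K$ and $0<t<1$ we have $v((1-t)x)\geq\frac\omega n\,t^{\frac{n+1}2}\,r(x)^{\frac{n-1}2}$.

\noindent
(ii) For $0<\alpha<1$ the function $r^{-\alpha}$ is $\mu_K$-integrable.
\end{lemma}

\begin{proof}
(i) Let $x\in B^n_2(p,r(x))\subset K$ and $y=(1-t)x$. By convexity, $K$ contains the ball
$$
D=(1-t)\,B^n_2(p,r(x))+t\,B^n_2 .
$$
Its radius $\rho$ is at least $\max\{r(x),t\}$, and $B^n_2(y,t)\subset D$. An $R$-ball that misses $y$ misses a closed half-space containing $y$, and hence a cap of $D$ of height $t$. This cap contains a cone of height $t$ over a ball of radius $\sqrt{t(2\rho-t)}\geq\sqrt{t\,r(x)}$. The volume of the cone gives (i).

(ii) For $0<\rho<1$, the convex body $L=\{p: B^n_2(p,\rho)\subset K\}$ contains $(1-\rho)K$. If $p\in\partial L$, then $B^n_2(p,\rho)$ touches $\partial K$ at some point $x$. We have $r(x)\geq\rho$, and $p$ is the point of $L$ nearest to $x$, since all points of $L$ are at distance at least $\rho$ from $\partial K$. So the nearest point map onto $L$, which is $1$-Lipschitz, maps $\{r\geq\rho\}$ onto $\partial L$. As surface area is monotone on convex bodies,
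$$
\mu_K(\{r\geq\rho\})\geq\mu_L(\partial L)\geq(1-\rho)^{n-1}\mu_K(\partial K).
$$
Thus $\mu_K(\{r<\rho\})\leq(n-1)\,\rho\,\mu_K(\partial K)$, which implies (ii).
\end{proof}

\vskip 2mm
\noindent
{\bf Proof of Theorem \ref{main}.}
Replacing $(K,R,\delta)$ by $(bK,bR,b^n\delta)$ with $b>0$ multiplies both sides by $b^{n(n-1)/(n+1)}$. After a translation we may therefore assume that $B^n_2\subset K$. Put $h(x)=\langle x,N_K(x)\rangle$ and $\varepsilon=\delta^{\frac2{n+1}}$. In the polar coordinates $y=(1-t)x$, with $x\in\partial K$ and $0<t<1$, the volume element is $(1-t)^{n-1}h(x)\,dt\,d\mu_K(x)$. Substituting $t=\varepsilon\lambda$ gives
\begin{equation}\label{polar}
\frac{\vol_n(K)-\vol_n(K^R_\delta)}{\delta^{\frac2{n+1}}}
=\int_{\partial K}\int_0^\infty F_\delta(x,\lambda)\,h(x)\,d\lambda\,d\mu_K(x),
\end{equation}
where $F_\delta(x,\lambda)=(1-\varepsilon\lambda)_+^{n-1}$ if $(1-\varepsilon\lambda)x\notin K^R_\delta$, and $F_\delta(x,\lambda)=0$ otherwise.

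By \eqref{level} and Lemma \ref{majorant}\,(i), every $F_\delta$ vanishes outside the set
$$
\Big\{(x,\lambda):\ \lambda\leq(n/\omega)^{\frac2{n+1}}\,r(x)^{-\frac{n-1}{n+1}}\Big\},
$$
which has finite measure by Lemma \ref{majorant}\,(ii). Moreover $0\leq F_\delta\leq1$, and $h$ is bounded.

If $x$ is normal and $\lambda>0$, then Lemma \ref{limit} with $u=x/h(x)$ and $t=\varepsilon\lambda h(x)$ gives
$$
\lim_{\delta\to0}\frac{v((1-\varepsilon\lambda)x)}{\delta}=\Big(\frac{\lambda\,h(x)}{a(x)}\Big)^{\frac{n+1}2}.
$$
So by \eqref{level}, $F_\delta(x,\lambda)$ tends to $1$ if $\lambda<a(x)/h(x)$ and to $0$ if $\lambda>a(x)/h(x)$. By dominated convergence, \eqref{polar} tends to $\int_{\partial K}a(x)\,d\mu_K(x)$. \qed

\vskip 3mm
\noindent
{\bf Remark.}
The same argument proves the theorem of Sch\"utt and Werner \cite{SW} for an arbitrary convex body. Replace $R$-balls by closed half-spaces, and put $1/R=0$, $g=0$ and $B_0=\{s\geq0\}$. Proposition \ref{pairing} then holds because $y$ is the midpoint of $\Phi(w)$ and $\Phi(-w)$. In Lemma \ref{limit}, segments replace the great circle arcs. Nothing else changes.

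\end{document}
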